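\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{Transverse flags to smooth hypersurfaces over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Asgarli, Duan and Lai showed that a smooth hypersurface of degree $d$ over $\bF_q$ has a flag of very transverse linear subspaces of dimensions $0,\dots,r$ once $q\geq d(d-1)^r+\beta_r$, where $0\leq\beta_r\leq d$. We give a short proof, which also removes the term $\beta_r$. It rests on one observation: in degree at least $3$ and in any characteristic, every transverse subspace is very transverse.
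\end{abstract}

\maketitle

\section{Introduction}
\label{sect:intro}

Over an infinite field, Bertini's theorem supplies a smooth projective variety $X\subset\bP^n$ with smooth linear sections of all dimensions. Over $\bF_q$, there may be no smooth hyperplane section at all \cite{Kat99}. Poonen \cite{Poo04} recovered the theorem by cutting with hypersurfaces of large degree. Ballico \cite{Bal03} kept the hyperplanes and assumed instead that $q\geq d(d-1)^{\dim X}$, where $d=\deg(X)$.

Bounds of the second kind for sections of higher codimension were given by Cafure--Matera--Privitelli \cite{CMP15} and Matera--P\'erez--Privitelli \cite{MPP16}. For smooth hypersurfaces, Asgarli--Duan--Lai \cite[Theorem~1.1]{ADL20} improved these bounds and obtained a whole flag of subspaces. They proved the theorem below under the hypothesis
$$
    q\geq d(d-1)^r+\beta_r,
$$
where $\beta_r$ is $1$, $d$ or $0$ according as $r\leq n-3$, $r=n-2$ or $r=n-1$. The purpose of this note is to give a simpler proof, in which $\beta_r$ does not arise. An \emph{$i$-plane} is a linear subspace of dimension $i$.

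\begin{thm}
\label{thm:flag}
Let $X\subset\bP^n$ be a smooth hypersurface of degree $d$ over $\bF_q$. If $0\leq r\leq n-1$ and
$$
    q\geq d(d-1)^r,
$$
then there is a flag $H_0\subset H_1\subset\dots\subset H_r$, with $H_i$ an $i$-plane over $\bF_q$, all of whose members are \textbf{very transverse} to $X$. That is, for every $i$,
\begin{itemize}
    \item $H_i$ is transverse to $X$, so that $X\cap H_i$ is smooth, and
    \item some hyperplane over $\overline{\bF_q}$ containing $H_i$ is transverse to $X$.
\end{itemize}
\end{thm}

The proof in \cite{ADL20} builds the flag one step at a time and counts separately the extensions that violate each of the two conditions. It draws on Ballico's theorem, Pl\"ucker's formula, Zak's finiteness theorem for the Gauss map, the classification of strange hypersurfaces \cite{KP91}, and the point counts of Homma--Kim \cite{HK13} and Couvreur \cite{Cou16}. Three numerical lemmas then combine the estimates. It turns out that for $d\geq3$ the second condition is automatic.

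\begin{thm}
\label{thm:automatic}
Let $X\subset\bP^n$ be a smooth hypersurface of degree $d\geq3$ over any field. Then every proper linear subspace transverse to $X$ is very transverse to $X$.
\end{thm}

The dimension estimate behind this theorem also shows that the non-transverse $r$-planes through a transverse $(r-1)$-plane lie on a single hypersurface of degree at most $d(d-1)^r$. A hypersurface of degree at most $q$ misses some $\bF_q$-point, and Theorem~\ref{thm:flag} follows. None of the results listed above is needed. Our only tools are basic facts on degrees, such as B\'ezout's theorem, and Whitney's formula for Chern classes.

\begin{rmk}
Dropping $\beta_r$ matters mainly when $r=n-2$; compare \cite[Remark~1.2]{ADL20}. For example, a smooth surface in $\bP^3$ has a transverse $\bF_q$-line as soon as $q\geq d(d-1)$, whereas \cite{ADL20} and \cite[Theorem~3.1]{ADL21} ask for $q\geq d^2$.
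\end{rmk}

\begin{rmk}
We keep from \cite[Section~2]{ADL20} the induction on $r$, the polar locus with its projection, and the descent from a hyperplane when $d\leq2$. Polar varieties are also the main tool of \cite{CMP15}, and the idea of avoiding a hypersurface of degree at most $q$ underlies \cite{Bal03}. Theorem~\ref{thm:automatic} follows from Bertini's theorem in characteristic zero, and from Kleiman--Piene \cite[Theorem~7]{KP91} when the subspace is a point. We know of no reference for the general case. The Chern class computation that we use is classical: it is the one that counts the zeros of a twisted $1$-form on projective space (see \cite{Jou79}), and the same integer occurs in Starr's appendix to \cite{BH06}. Our contribution is to apply it to the polar locus.
\end{rmk}

\section{Existence of very transverse flags}
\label{sect:flags}

Let $X=\{F=0\}\subset\bP^n$, with $n\geq1$, be a smooth hypersurface of degree $d$ over a field $k$. Points and varieties are taken over $\overline{k}$ unless another field is named. Write $F_i=\partial F/\partial x_i$, so that the tangent hyperplane at $P\in X$ is $T_PX=\{\sum_iF_i(P)x_i=0\}$.

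\begin{defn}
A linear subspace $H\subset\bP^n$ is \emph{transverse} to $X$ if there is no $P\in X\cap H$ with $H\subset T_PX$. We regard the empty set as a transverse $(-1)$-plane.
\end{defn}

For nonempty $H$, this means that $H\not\subset X$ and $X\cap H$ is smooth. A hyperplane is transverse exactly when it is not one of the $T_PX$.

We begin with $d\leq2$, where no condition on $q$ is required. Here and later, finite fields enter only through Lemma~\ref{lem:avoid}, the elementary fact that a nonzero form of degree at most $q$ cannot vanish at all $\bF_q$-points of a projective space.

\begin{prop}
\label{prop:low-degree}
Theorem~\ref{thm:flag} holds for $d\leq2$.
\end{prop}

\begin{proof}
We first find a transverse $\bF_q$-hyperplane $H_{n-1}$. If $d=1$, any $\bF_q$-hyperplane other than $X$ will do. If $d=2$, the map $A\colon x\mapsto(F_0(x),\dots,F_n(x))$ is linear. Put $G=F\circ A^{-1}$ if $A$ is invertible, and otherwise let $G$ be a nonzero linear form vanishing on the image of $A$. Then $G$ vanishes at the coefficient vector of every $T_PX$. As $\deg(G)\leq2\leq q$, Lemma~\ref{lem:avoid} provides $H_{n-1}$.

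If $n\geq2$, then $X\cap H_{n-1}$ is a smooth hypersurface of degree $d$ in $H_{n-1}$, with tangent hyperplanes $T_PX\cap H_{n-1}$. Induction on $n$ therefore gives a flag $H_0\subset\dots\subset H_{n-1}$ over $\bF_q$ transverse to $X$. Its members lie in $H_{n-1}$, so they are very transverse.
\end{proof}

\subsection{Dimension of the polar locus}
\label{subsect:polar}

Let $H$ be a transverse $(r-1)$-plane over $k$, where $0\leq r\leq n-1$. Put $m=n-r\geq1$ and choose coordinates over $k$ in which $H=\{x_0=\dots=x_m=0\}$. The \emph{polar locus} of $H$ is the closed set
\begin{equation}
\label{eqn:polar}
    Y=\{P\in X\mid H\subset T_PX\}=\{F=F_{m+1}=\dots=F_n=0\}.
\end{equation}
Transversality of $H$ says precisely that $Y\cap H=\varnothing$.

We recall the properties of Chern classes that we need; they hold on any variety $W$, singular or not \cite[Theorem~3.2]{Ful98}. The classes $c_i(E)$ of a vector bundle $E$ are commuting operators on the Chow groups of $W$, they vanish for $i>\operatorname{rank}(E)$, and the total class $c(E)=1+c_1(E)+c_2(E)+\cdots$ is multiplicative in short exact sequences (Whitney's formula).

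\begin{prop}
\label{prop:polar}
If $d\geq3$, then $\dim(Y)<m$.
\end{prop}

\begin{proof}
Otherwise $Y$ contains an integral projective variety $W$ of dimension $m$. Consider the maps
$$
    \cO_W(-1)
    \xrightarrow{\;u=(x_0,\dots,x_m)\;}
    \cO_W^{\oplus(m+1)}
    \xrightarrow{\;v=(F_0,\dots,F_m)\;}
    \cO_W(d-1).
$$
The map $u$ is injective on every fiber, because $W\cap H=\varnothing$. The map $v$ is surjective, because $X$ is smooth and $F_{m+1},\dots,F_n$ vanish on $W$. Finally, $v\circ u=0$ by \eqref{eqn:polar} and Euler's identity $\sum_{i=0}^nx_iF_i=d\cdot F$. Thus $E=\ker(v)/\operatorname{im}(u)$ is a vector bundle of rank $m-1$, and so $c_m(E)=0$.

On the other hand, with $h=c_1(\cO_W(1))$, Whitney's formula gives
$$
    c(E)=(1-h)^{-1}\bigl(1+(d-1)h\bigr)^{-1},
    \qquad\text{whence}\qquad
    c_m(E)=\sum_{j=0}^m(1-d)^j\,h^m.
$$
Applying this to $[W]$ and taking degrees, we get an equality of integers
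\begin{equation}
\label{eqn:chern}
    0=\frac{1-(1-d)^{m+1}}{d}\cdot\deg(W).
\end{equation}
This is impossible, since $|1-d|\geq2$ and $\deg(W)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:automatic}]
There is nothing to prove for a hyperplane, so let $H$ be as above. The hyperplanes containing $H$ form a $\bP^m$. The non-transverse ones make up the image of $Y$ under the morphism $P\mapsto T_PX$, and this image has dimension less than $m$ by Proposition~\ref{prop:polar}.
\end{proof}

\begin{rmk}
The right side of \eqref{eqn:chern} does vanish when $d=2$ and $m$ is odd. This is the situation of the quadrics in characteristic $2$ from \cite[Example~2.2]{ADL20}, which show that Theorem~\ref{thm:automatic} fails for $d=2$.
\end{rmk}

\subsection{Proof of Theorem~\ref{thm:flag}}
\label{subsect:proof}

We now show that every transverse subspace can be extended, so that the flag can be chosen greedily.

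\begin{lemma}
\label{lem:extend}
Suppose that $k=\bF_q$, $d\geq3$, $0\leq r\leq n-1$ and $q\geq d(d-1)^r$. Then every transverse $(r-1)$-plane $H$ over $\bF_q$ lies in a transverse $r$-plane over $\bF_q$.
\end{lemma}

\begin{proof}
In the notation of Section~\ref{subsect:polar}, let $\pi=[x_0:\dots:x_m]\colon\bP^n\setminus H\to\bP^m$ be the projection from $H$. (When $r=0$, it is the identity and $Y=X$.) The set $Y$ is cut out by $r+1$ forms of degrees $d,d-1,\dots,d-1$. By Proposition~\ref{prop:polar}, its irreducible components therefore have dimension exactly $n-r-1=m-1$. By B\'ezout's theorem, their degrees add up to at most $d(d-1)^r$. Projecting a projective variety from a center disjoint from it preserves its dimension and does not increase its degree. Hence $\pi(Y)$ is a hypersurface in $\bP^m$ of degree at most $d(d-1)^r\leq q$, and Lemma~\ref{lem:avoid} gives a point $a\in\bP^m(\bF_q)$ outside $\pi(Y)$.

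The $r$-plane $L=H\cup\pi^{-1}(a)$ is defined over $\bF_q$ and is disjoint from $Y$. For $P\in X\cap L$ we thus have $H\not\subset T_PX$, and a fortiori $L\not\subset T_PX$. So $L$ is transverse.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flag}]
By Proposition~\ref{prop:low-degree}, we may take $d\geq3$. Since $q\geq d(d-1)^i$ for $0\leq i\leq r$, we can start from $H_{-1}=\varnothing$ and apply Lemma~\ref{lem:extend} repeatedly to obtain transverse subspaces $H_0\subset\dots\subset H_r$ over $\bF_q$. They are very transverse by Theorem~\ref{thm:automatic}.
\end{proof}

\subsection{A lemma on forms of low degree}
\label{subsect:forms}

It remains to prove the well-known fact used twice above.

\begin{lemma}
\label{lem:avoid}
Let $G\in\overline{\bF_q}[x_0,\dots,x_m]$ be a nonzero form of degree at most $q$. Then $G(a)\neq0$ for some $a\in\bP^m(\bF_q)$.
\end{lemma}

\begin{proof}
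This is clear for $m=0$. For $m\geq1$, there are at least $q+1$ hyperplanes over $\bF_q$ in $\bP^m$, while $G$ has at most $q$ linear factors. So $G$ restricts to a nonzero form on one of these hyperplanes, and we conclude by induction on $m$.
\end{proof}

\end{document}
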